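\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\P}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\bE}{\overline E}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Admissible solutions for stratified ideal fluids]{Global admissible solutions to the inviscid Boussinesq and density-dependent Euler equations for arbitrary initial data}
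\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal stratified fluid should conserve its energy and rearrange its density without changing its values. We prove that the inviscid Boussinesq equations, in a box or a periodic channel of dimension $n\ge2$, have a global weak solution of this kind for every bounded density and every finite energy velocity. The density is renormalized and the energy never exceeds its initial value. At all times but at most one, the solution is strongly continuous and has exactly the initial energy and density distribution. For the density-dependent Euler equations we obtain global admissible weak solutions for all data away from vacuum.

The proof uses the time-dependent wavenumber and the backward convex integration of Cheskidov, Zeng and Zhang, in a relaxed system with one continuity equation for each value of the density. The main new point is that a microscopic mixture always releases potential energy, which pays for separating it again.
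\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Inviscid Boussinesq equations}
Let $n\ge2$ and $\Omega=\Omega_1\times\dots\times\Omega_n$, where $\Omega_n=(0,1)$ and each other factor is either $(0,1)$ or the circle $\R/2\Z$. We study the system
\begin{equation}\label{B}
\left\{\begin{aligned}
&\p_tu+\dv(u\otimes u)+\nabla p=-\theta e_n,\qquad \dv u=0,\\
&\p_t\theta+\dv(\theta u)=0,\\
&(\theta,u)|_{t=0}=(\theta_0,u_0)
\end{aligned}\right.
\end{equation}
in $\Omega$, with impermeable walls. Here $u$ is the velocity, $p$ the pressure and $\theta$ the density variation.

Smooth solutions are known to exist only for a short time \cite{CN}, and in a related geometry they can blow up \cite{CH}. While they exist, they conserve the energy
\[
\cE(\theta,u)=\int_\Omega\Big(\frac12|u|^2+\theta x_n\Big)dx,
\]
and every function of the density is transported:
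\begin{equation}\label{ren}
\p_t\beta(\theta)+\dv(\beta(\theta)u)=0\qquad\text{for all }\beta\in C(\R).
\end{equation}
Weak solutions need not have either property. A weak solution is \emph{admissible} if its energy is at most the initial energy for a.e.\ time. It is \emph{renormalized}, in the sense of \cite{DL}, if \eqref{ren} holds with initial value $\beta(\theta_0)$. Without renormalization, two immiscible fluids may turn into one fluid of intermediate density, as in Depauw's example \cite{Dep}.

To our knowledge, the global existence of admissible weak solutions to \eqref{B} for general data has been open, even for smooth data in two dimensions and without requiring \eqref{ren}. We solve this problem with renormalization included.

\begin{theorem}[Global admissible renormalized solutions]\label{thm-B}
For every $\theta_0\in L^\infty(\Omega)$ and $u_0\in L^2_\sigma(\Omega)$, system \eqref{B} has a renormalized weak solution $(\theta,u)\in C_{weak}([0,\infty);L^2)$ with $\cE(\theta(t),u(t))\le\cE(\theta_0,u_0)$ for all $t\ge0$. Moreover, there is a time $t_*\in[0,\infty]$, depending only on the data, for which the following hold.
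\begin{itemize}
\item Conservation laws: at $t=0$ and at every $t\ne t_*$ the solution is strongly continuous in $L^2$, its energy equals $\cE(\theta_0,u_0)$, and $\theta(t)$ is equimeasurable with $\theta_0$.
\item Uniqueness before $t_*$: all admissible renormalized solutions with these data coincide on $[0,t_*)$.
\item Non-uniqueness after $t_*$: for every $T>t_*$, infinitely many solutions with the above properties are pairwise different on $(t_*,T)$.
\end{itemize}
\end{theorem}

\begin{corollary}[Arbitrary interfaces and continuation of classical solutions]\label{cor}
If $\theta_0$ is the indicator of a measurable set, then $\theta(t)$ is the indicator of a set of the same volume for every $t\neq t_*$. If the data generate a $C^1$ solution on $\overline\Omega\times[0,T)$, then $t_*\ge T$ and the solutions of Theorem \ref{thm-B} extend it to all times.
\end{corollary}

\subsection{Density-dependent Euler equations}
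Without the Boussinesq approximation the density also enters the inertia:
\begin{equation}\label{E}
\left\{\begin{aligned}
&\p_t(\theta u)+\dv(\theta u\otimes u)+\nabla p=-\theta e_n,\qquad\dv u=0,\\
&\p_t\theta+\dv(\theta u)=0,\\
&(\theta,u)|_{t=0}=(\theta_0,u_0).
\end{aligned}\right.
\end{equation}
The energy is now $\cE(\theta,u)=\int_\Omega(\frac12\theta|u|^2+\theta x_n)\,dx$. With viscosity, global weak solutions are classical \cite{Lions}. For \eqref{E} there is a local theory, see e.g.\ \cite{Dan}, but we know of no global existence theorem for admissible solutions with general data.

\begin{theorem}[Global solutions with variable density]\label{thm-E}
Let $\theta_0\in L^\infty(\Omega)$ be bounded below by a positive constant, and let $u_0\in L^2_\sigma(\Omega)$.
\begin{itemize}
\item[(i)] Admissible solutions: \eqref{E} has a global weak solution such that, for all $t\ge0$ and all convex $\beta$,
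\[
\cE(\theta(t),u(t))\le\cE(\theta_0,u_0),\qquad \int_\Omega\beta(\theta(t))\,dx\le\int_\Omega\beta(\theta_0)\,dx .
\]
There is $t_*\in[0,\infty]$ such that the energy is conserved at every $t\ne t_*$, and \eqref{ren} holds on $(t_*,\infty)$ with $\theta(t)$ equimeasurable with $\theta_0$. Every admissible renormalized solution has the same velocity as this one on $[0,t_*)$.
\item[(ii)] Prescribed energy: let $\bE$ be bounded, continuous and nondecreasing, with $\bE(t)>\bE(0)=\cE(\theta_0,u_0)$ for $t>0$. Then \eqref{E} has infinitely many renormalized solutions in $C([0,\infty);L^2)$ whose energy is $\bE(t)$ for every $t$.
\end{itemize}
\end{theorem}

The solutions in (i) also agree with the classical solution as long as it exists, by Lemma \ref{lem-ws}.

\subsection{Comparison with previous works}\label{sec-prev}
\mbox{}

\medskip\noindent{\it Homogeneous fluids.}
Convex integration for the Euler equations is due to De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS10}. Wiedemann \cite{W} constructed weak solutions for all $L^2$ data, with an initial jump of the energy. Sz\'ekelyhidi and Wiedemann \cite{SW} obtained admissible solutions for a dense set of data.

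For the Navier--Stokes equations, Cheskidov, Zeng and Zhang \cite{CZZ} removed the initial jump for all $L^2$ data. They truncate at a wavenumber $\Lambda(t)$ that blows up at the initial time, so that the error vanishes there. They then perform convex integration on intervals whose left endpoints decrease to that time. This is the idea on which we build; see also \cite{CZZ2,CZZ3}.

The closest result to ours is that of Demmel and Wiedemann \cite{DW}, who proved that every $L^2$ datum on the torus has an admissible Euler solution, with energy conserved for a.e.\ time. They restart a subsolution at a time when it has lost energy, take a convex combination, and spend the resulting energy gap on a time-dependent mollification. We use this mechanism in Proposition \ref{prop-thr} and Section \ref{sec-reg}.

\medskip\noindent{\it Stratified fluids.}
Wild solutions with a transported scalar were constructed in \cite{BLN,TZ}, without prescribing general data. Chiodaroli and Mich\'alek \cite{CM} treated general data for the Boussinesq system with heat conduction, but obtained the energy inequality only for special data. Gebhard, Kolumb\'an and Sz\'ekelyhidi \cite{GKS} and Gebhard and Kolumb\'an \cite{GK} computed the two-fluid relaxations of \eqref{E} and \eqref{B}, and constructed admissible mixing solutions from a flat interface. The table summarizes the situation.
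\[
\begin{array}{llll}
\hline
\text{Result}&\text{Data}&\text{Energy}&\text{Density}\\
\hline
\text{\cite{W}}&\text{all}&\text{initial jump}&\text{constant}\\
\text{\cite{SW}}&\text{dense set}&\text{admissible}&\text{constant}\\
\text{\cite{DW}}&\text{all}&\text{conserved for a.e. }t&\text{constant}\\
\text{\cite{GKS,GK}}&\text{flat interface}&\text{admissible}&\text{two values}\\
\text{Theorem \ref{thm-B}}&\text{all}&\text{conserved for }t\ne t_*&\text{renormalized}\\
\text{Theorem \ref{thm-E}(i)}&\text{all, no vacuum}&\text{conserved for }t\ne t_*&\text{renormalized after }t_*\\
\hline
\end{array}
\]

\medskip\noindent{\it Current work.}
Two difficulties are absent for homogeneous fluids. First, \eqref{ren} is an infinite family of local conservation laws, and every step of the construction must preserve all of them. We use one continuity equation for each value of the density, as in Brenier's multiphase formulation \cite{Br}. A Gaussian truncation makes every phase present at every point, and this allows an exact reduction to finitely many phases.

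Second, approximate densities may mix while the velocities converge strongly. No energy is then lost, and restarting produces no gap. We show that in \eqref{B} a mixture creates a gap by itself. If its heavy and light parts slip past each other with speed $\ve t$, they release potential energy of order $\ve t^2$, at a kinetic cost of order $\ve^2t^2$.

\subsection{Further comments and remarks}
\mbox{}

\medskip\noindent
$(i)$ {\it The exceptional time.} Suppose a classical solution converges only weakly in $L^2$ at its blow-up time. By weak-strong uniqueness, every admissible renormalized solution is then discontinuous at that time. Removing the exception in Theorem \ref{thm-B} would therefore exclude this type of blow-up.

\medskip\noindent
$(ii)$ {\it Density of solutions.} Our solutions form a dense $G_\delta$ subset of the set of all relaxed solutions with the same data and energy bound.

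\medskip\noindent
$(iii)$ {\it What is not proved.} In \eqref{E}, a mixture in free fall has no reason to release energy, and we do not prove renormalization before $t_*$ in Theorem \ref{thm-E}(i). We do not treat curved walls, vacuum, or the local energy inequality.

\bigskip\noindent{\bf Notations.}
Spatial integrals are normalized so that the domain has measure one. The space $L^2_\sigma(\Omega)$ is the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2$, and $\P$ is the Leray projector. We write $\langle\nu,f\rangle=\int f(a)\,\nu(da)$, and $\Var\nu$ for the variance of a probability measure $\nu$. Inequalities between symmetric matrices are meant in the sense of quadratic forms.

\section{Strategy of proof}

We treat both systems together. Put $\vr(a)=1$ for \eqref{B} and $\vr(a)=a$ for \eqref{E}, so that the momentum is $\vr(\theta)u$ and $\vr$ is affine. Let $\mu$ be the law of $\theta_0$, let $K$ be the smallest closed interval containing its support, and put $A=\max_K|a|$. Then $0<\vr_-\le\vr\le\vr_+$ on $K$. Fix a bounded, continuous, nondecreasing function $\bE$ with $\bE(0)=\cE(\theta_0,u_0)$. The admissible case corresponds to constant $\bE$.

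\subsection{Weak solutions and reflection}
\begin{definition}
A weak solution is a pair $\theta\in L^\infty$, $u\in L^\infty(0,\infty;L^2_\sigma(\Omega))$ such that
\begin{gather*}
\iint\theta(\p_t\psi+u\cdot\nabla\psi)+\int\theta_0\psi(0)=0,\\
\iint\big(\vr(\theta)u\cdot\p_t\varphi+\vr(\theta)u\otimes u:\nabla\varphi-\theta\varphi_n\big)+\int\vr(\theta_0)u_0\cdot\varphi(0)=0
\end{gather*}
for all $\psi,\varphi\in C^1_c(\overline\Omega\times[0,\infty))$ with $\varphi$ divergence free and tangent to $\p\Omega$.
\end{definition}

Let $\T=\R^n/2\Z^n$. A scalar, vector or matrix field on $\T$ is \emph{equivariant} if $f(Ox)=f(x)$, $u(Ox)=Ou(x)$ or $M(Ox)=OM(x)O$, respectively, for each reflection $O:x_i\mapsto-x_i$ with $\Omega_i=(0,1)$. The same term is used for measures. Let $\Phi(x)=\operatorname{dist}(x_n,2\Z)$.

Weak solutions in $\Omega$ correspond to equivariant weak solutions on $\T$ with force $-\theta\nabla\Phi$. Indeed, a test field on $\T$ can be averaged over the reflections, and is then tangent to $\p\Omega$. Conversely, a test field in $\Omega$ extends to a divergence-free Lipschitz field on $\T$, whose mollifications have boundedly a.e.\ convergent gradients. From now on we work on $\T$.

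\subsection{The relaxed system}
A \emph{state} is an equivariant pair $(\nu^0,u^0)$, where $\nu^0=(\nu^0_x)$ is a measurable family of probability measures on $K$ and $u^0\in L^2_\sigma(\T)$.

\begin{definition}\label{def-rel}
Consider an equivariant triple $U=(\nu,q,M)$, where $\nu=\nu_{x,t}(da)\,dx\,dt$ with $\nu_{x,t}$ a probability measure on $K$, $q=w\nu$ with $w=w(x,t,a)\in\R^n$, and $M=M_t(dx)\,dt$ is a measure with values in symmetric matrices. Put
\[
\theta=\langle\nu,a\rangle,\quad m=\langle\nu,\vr w\rangle,\quad P=\P m,\quad E_U(t)=\frac12\tr M_t(\T)+\int\theta\Phi\,dx.
\]
We call $U$ a relaxed solution starting from $(\nu^0,u^0)$ if $E_U$ is essentially bounded and
\begin{align}
&\p_t\nu+\dv q=0,\qquad\nu|_{t=0}=\nu^0,\label{R1}\\
&\p_tP+\P(\dv M+\theta\nabla\Phi)=0,\qquad P|_{t=0}=\P\big(\langle\nu^0,\vr\rangle u^0\big),\label{R2}\\
&R:=M-\langle\nu,\vr\,w\otimes w\rangle\,dx\,dt\ge0.\label{R3}
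\end{align}
Equation \eqref{R1} is tested with $\beta(a)\psi(x,t)$, $\beta\in C(K)$.
\end{definition}

By the equations, $t\mapsto\nu_t$ and $t\mapsto P(t)$ have weakly continuous representatives, which we always use. Let $X$ be the set of pairs $(\theta,P)$ arising from relaxed solutions that start from $(\delta_{\theta_0},u_0)$ and satisfy $E_U\le\bE$ a.e. We write $U\in X$ for such a relaxed solution. The topology of $X$ is that of weak $L^2$ convergence of $(\theta,P)$, locally uniformly in time. For $U\in X$, equation \eqref{R1} shows that the $a$-marginal of $\nu_t$ is $\mu$ for every $t$. A renormalized solution with energy at most $\bE$ belongs to $X$, with $\nu=\delta_\theta$, $w=u$ and $R=0$.

\begin{lemma}\label{lem-X}
The set $X$ is nonempty, convex, compact and metrizable. Convergence in $X$ is equivalent to convergence of $(\theta,P)$ in distributions.
\end{lemma}

For $\varphi\in L^2_\sigma(\T)$ define
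\[
J_\varphi(t)=\bE(t)-\int\Big(\theta\Phi+P\cdot\varphi-\frac12\vr(\theta)|\varphi|^2\Big)dx .
\]
This is affine in $(\theta,P)$ and continuous on $X\times[0,\infty)$. Its minimizer in $\varphi$ is the unique $v(t)\in L^2_\sigma$ with $\P(\vr(\theta)v)=P$. It is equivariant, and $v=P$ for \eqref{B}. The \emph{energy defect} and the \emph{mixing defect} are
\[
d_1(t)=\min_\varphi J_\varphi(t)=\bE(t)-\cE(\theta(t),v(t)),\qquad
d_2(t)=\int\Var\nu_{x,t}\,dx=\|\theta_0\|_{L^2}^2-\|\theta(t)\|_{L^2}^2 .
\]
Completing squares gives, for all $\varphi\in L^2_\sigma$,
\begin{align}
J_\varphi(t)&=d_1(t)+\frac12\int\vr(\theta)|v-\varphi|^2dx&&\text{for all }t,\label{id1}\\
J_\varphi(t)&=\bE(t)-E_U(t)+\frac12\tr R_t(\T)+\frac12\int\langle\nu,\vr|w-\varphi|^2\rangle\,dx&&\text{for a.e. }t.\label{id2}
\end{align}

\begin{lemma}\label{lem-def}
The defects are nonnegative and upper semicontinuous on $X\times[0,\infty)$, and the following hold.
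\begin{itemize}
\item[(i)] If $d_1(t_0)=0$, then $v$ is strongly continuous in $L^2$ at $t_0$. If $d_2(t_0)=0$, then so is $\theta$, and $\theta(t_0)$ has law $\mu$.
\item[(ii)] If $d_1=0$ a.e., then $(\theta,v)$ is a weak solution. It satisfies \eqref{ren} on every interval on which $d_2=0$ a.e., and is renormalized if this interval is $(0,\infty)$.
\end{itemize}
\end{lemma}
\begin{proof}
Both defects are infima of continuous functions. By \eqref{id2}, $J_\varphi\ge0$ a.e., hence everywhere.

If $d_1(t_0)=0$, take $\varphi=v(t_0)$ in \eqref{id1} and let $t\to t_0$. If $d_2(t_0)=0$, then $\nu_{t_0}=\delta_{\theta(t_0)}$, and $\|\theta(t)\|_{L^2}\le\|\theta(t_0)\|_{L^2}$ upgrades weak continuity to strong continuity. This proves (i).

If $d_1=0$ a.e., then \eqref{id2} with $\varphi=v(t)$ gives $R=0$ and $w=v$ $\nu$-a.e. Thus $m=\vr(\theta)v$ and $M=\vr(\theta)v\otimes v$. Now (ii) follows from \eqref{R1} and \eqref{R2}.
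\end{proof}

\subsection{Backward convex integration scheme}

\subsubsection{\bf Selection of the threshold time}
We say that $U\in X$ has a \emph{gap after $s$} if $\esssup_{t>s}(E_U-\bE)<0$. Set
\[
t_*=\inf\{s\ge0:\ \text{some }U\in X\text{ has a gap after }s\}\in[0,\infty].
\]

\begin{proposition}[No defect before $t_*$]\label{prop-thr}
Every element of $X$ has $d_1=0$ on $[0,t_*)$. For the Boussinesq system it also has $d_2=0$ on $[0,t_*)$.
\end{proposition}

\subsubsection{\bf Selection of regular relaxed solutions}
Partition $K$ into intervals of length at most $\ve$. Let $K_1,\dots,K_N$ be those of positive $\mu$-measure, and let $\mu_i$ be the normalized restriction of $\mu$ to $K_i$. We call $U\in X$ \emph{$\ve$-regular after $s'$} if, for such a partition and all $t\ge s'$,
\[
\nu=\sum_ic_i\mu_i,\qquad q=\sum_ij_i\mu_i,\qquad c_i>0,\qquad R>0,\qquad E_U=\bE,
\]
where $c_i$, $j_i$ and $M$ are continuous functions on $\T\times[s',\infty)$.

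\begin{proposition}[Regularization]\label{prop-reg}
Let $U\in X$ have a gap after $s>0$, and let $s'>s$ and $\ve_0>0$. Every neighborhood of $U$ in $X$ contains an element that is $\ve$-regular after $s'$ for some $\ve\le\ve_0$.
\end{proposition}

\subsubsection{\bf Main iterative statement}
\begin{proposition}\label{prop-main}
For $t_*<S<T<\infty$ and $\delta>0$, the set
\[
\mathcal O(S,T,\delta)=\Big\{U\in X:\ \max_{[S,T]}(d_1+d_2)<\delta\Big\}
\]
is open and dense in $X$.
\end{proposition}

We will apply this with $S$ decreasing to $t_*$. Lemma \ref{lem-X} and Proposition \ref{prop-thr} are proved in Section \ref{sec-rel}, and Proposition \ref{prop-reg} in Section \ref{sec-reg}. Proposition \ref{prop-main} is proved in Section \ref{sec-proof}, using the perturbations of Section \ref{sec-osc}.

\section{Relaxed solutions and the release of potential energy}\label{sec-rel}

\subsection{Compactness}
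The conditions $q\ll\nu$ and \eqref{R3} together are equivalent to the linear inequalities
\begin{equation}\label{dual}
\int\psi\,(\xi\otimes\xi):dM\ge\int\psi\vr\,\big(2f\,\xi\cdot dq-f^2d\nu\big)
\end{equation}
for all $\xi\in\R^n$ and all continuous, compactly supported $\psi(x,t)\ge0$ and $f(x,t,a)$. To see this, take the supremum over $f$. Hence these conditions are preserved under averages and weak-$*$ limits of triples.

Consider a sequence of triples satisfying \eqref{R3}, with uniformly bounded energy. Then $|M_t|(\T)$ and $\int\langle\nu,|w|^2\rangle dx$ are bounded uniformly in time. A subsequence therefore converges weakly-$*$ to a triple of the same form. Since $\theta$ converges weakly-$*$ in $L^\infty$, the linear equations \eqref{R1}--\eqref{R2} and upper bounds on $E_U$ pass to the limit.

On $X$, the pairs $(\theta,P)$ are bounded in $L^2$, and their pairings with a smooth function are uniformly Lipschitz in time. The Arzel\`a--Ascoli theorem now gives Lemma \ref{lem-X}, except for nonemptiness, which follows from the next result.

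\subsection{Starting from an arbitrary state}
\begin{theorem}\label{thm-start}
Let $(\nu^0,u^0)$ be a state, $\theta^0=\langle\nu^0,a\rangle$ and $\cE^0=\cE(\theta^0,u^0)$.
\begin{itemize}
\item[(i)] There is a relaxed solution starting from it with $E_U\le\cE^0$ a.e.
\item[(ii)] If $\vr\equiv1$ and $\int\Var\nu^0_x\,dx>0$, then for every $\tau>0$ this solution can be chosen so that also $\esssup_{t>\tau}E_U<\cE^0$.
\end{itemize}
\end{theorem}

\begin{proof}
The vector field
\[
b=-\sin(\pi x_1)\cos(\pi x_n)\,e_1+\cos(\pi x_1)\sin(\pi x_n)\,e_n
\]
is equivariant and divergence free, and $|b|\le1$. The function $\phi=b\cdot\nabla\Phi=\cos(\pi x_1)|\sin(\pi x_n)|$ is Lipschitz and nonzero a.e.

For (i), put $\nu^{0,\pm}=\nu^0$ and $\kappa\equiv0$. For (ii), put
\[
\nu^{0,\pm}_x(da)=\Big(1\mp\frac{\phi(x)(a-\theta^0(x))}{2A}\Big)\nu^0_x(da),
\]
and let $\kappa:[0,\infty)\to[0,1]$ be piecewise continuous and supported in $[0,1]$. In both cases $\nu^{0,\pm}_x$ are probability measures with average $\nu^0_x$.

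\medskip\noindent{\bf $\bullet$ Galerkin approximation.}
Let $H_k$ be the space of equivariant divergence-free trigonometric polynomials of degree at most $k$. We solve, for $u^k(t)\in H_k$,
\begin{gather*}
\p_t\nu^{k,\pm}+(u^k\pm\kappa b)\cdot\nabla\nu^{k,\pm}=0,\\
\int\big(\vr(\theta^k)(\p_tu^k+u^k\cdot\nabla u^k)+\theta^k\nabla\Phi\big)\cdot\varphi\,dx=0\qquad\text{for all }\varphi\in H_k.
\end{gather*}
Here $\theta^{k,\pm}=\langle\nu^{k,\pm},a\rangle$ and $\theta^k=\frac12(\theta^{k,+}+\theta^{k,-})$. The data are the projection of $u^0$ onto $H_k$ and the radial mollifications of $\nu^{0,\pm}$ in $x$ at scale $1/k$. The densities are smooth in $x$ and $\vr\ge\vr_-$, so Picard iteration gives a unique local solution, which is equivariant.

Either $\vr\equiv1$ or $\kappa\equiv0$, so $\vr(\theta^k)$ is transported by $u^k$. Taking $\varphi=u^k$ gives
\begin{equation}\label{en}
\frac d{dt}\cE(\theta^k,u^k)=\kappa\,\Gamma_k,\qquad\Gamma_k=\frac12\int(\theta^{k,+}-\theta^{k,-})\phi\,dx .
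\end{equation}
Since $|\Gamma_k|\le A$, the solution is global, and its energy is bounded independently of $k$ and $\kappa$. Define
\[
\nu^k=\frac12\sum_\pm\nu^{k,\pm},\qquad q^k=\frac12\sum_\pm(u^k\pm\kappa b)\nu^{k,\pm},\qquad M^k=\vr(\theta^k)u^k\otimes u^k+\kappa^2\Id .
\]
This triple satisfies \eqref{R1} with the mollified data. It satisfies \eqref{R3} by convexity, because $b\otimes b\le\Id$. Its momentum is $\vr(\theta^k)u^k$, and \eqref{R2} holds against $H_k$. Its energy is
\[
\cE^0+o(1)+\int_0^t\kappa\,\Gamma_k\,ds+\frac n2\kappa(t)^2\qquad(k\to\infty).
\]
Any weak-$*$ limit is a relaxed solution starting from $(\nu^0,u^0)$. This proves (i).

\medskip\noindent{\bf $\bullet$ Choice of the slip velocity.}
In case (ii) we have $\theta^{0,\pm}=\theta^0\mp\frac{\phi}{2A}\Var\nu^0$. Therefore
\[
\lim_{k\to\infty}\Gamma_k(0)=-\frac1{2A}\int\phi^2\,\Var\nu^0_x\,dx=:-2\gamma<0 .
\]
Since $\phi$ is Lipschitz, the transport equations give $|\Gamma_k'|\le C$, with $C$ independent of $k$ and $\kappa$. Decreasing $\tau$, we may assume that $\tau\le1$ and that $\Gamma_k\le-\gamma$ on $[0,\tau]$ for large $k$, whatever $\kappa$ is. Choose $\kappa(t)=\ve t\,1_{[0,\tau]}(t)$ with $\ve=\min\{1,\gamma/n\}$. In the limit,
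\[
E_U(t)\le\cE^0-\frac\gamma2\ve t^2+\frac n2\ve^2t^2\le\cE^0\quad(t<\tau),\qquad
E_U(t)\le\cE^0-\frac\gamma2\ve\tau^2\quad(t>\tau).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-thr}]
Let $U\in X$ and $s<t_*$. Since $\P(\vr(\theta(s))v(s))=P(s)$, we may keep $U$ on $[0,s]$ and continue it by any relaxed solution starting from the state $(\nu_s,v(s))$. This state has energy $\bE(s)-d_1(s)$, and $\bE$ is nondecreasing.

If $d_1(s)>0$, Theorem \ref{thm-start}(i) produces an element of $X$ with a gap after $s$. If $\vr\equiv1$ and $d_2(s)>0$, Theorem \ref{thm-start}(ii) produces one with a gap after $s+\tau$, where we choose $s+\tau<t_*$. Both contradict the definition of $t_*$.
\end{proof}

\section{Regularization with a time-dependent wavenumber}\label{sec-reg}

We prove Proposition \ref{prop-reg}. Fix $s_1\in(s,s')$. For a function $F$ on $\T$ that is odd in $x_n$, the matrix field
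\[
\mathcal SF=\Big(\int_0^{x_n}F\,dx_n\Big)e_n\otimes e_n
\]
is periodic and satisfies $\dv\mathcal SF=Fe_n$.

\subsection{Gaussian truncation}
Let $\ell_1$ be smooth and nondecreasing, equal to $0$ on $[0,s]$ and to $1$ on $[s_1,\infty)$. Put $\ell=h\ell_1$ with $0<h<1$. For $y\in\R^n$ write $f^y(x,t)=f(x-\ell(t)y,t)$, and consider the triple
\begin{equation}\label{frame}
\Big(\nu,\ \ q+\dot\ell y\,\nu,\ \ M+\dot\ell(y\otimes m+m\otimes y)+\dot\ell^2\vr(\theta)\,y\otimes y\Big)^y .
\end{equation}
Its phase velocities are $(w+\dot\ell y)^y$, and it satisfies \eqref{R1} and \eqref{R3}.

Let $\varphi$ be a divergence-free test field. Test \eqref{R2} with $\varphi(x+\ell y,t)$, test \eqref{R1} with $\vr(a)\,\dot\ell y\cdot\varphi(x+\ell y,t)$, and add. This shows that \eqref{frame} satisfies \eqref{R2} with the force $-\theta\nabla\Phi$ replaced by
\[
-(\theta\nabla\Phi)^y+\ddot\ell\,\vr(\theta)^y\,y .
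\]

Now average over a standard Gaussian vector $y$, and denote the result by $(\nu^h,q^h,\overline M)$. The average $\mathbb Ef^y$ is a smooth truncation of $f$ at the wavenumber $\Lambda(t)=1/\ell(t)$, which is infinite up to time $s$. The averaged triple is equivariant. Gaussian integration by parts gives $\mathbb E[\vr(\theta)^yy]=-\ell\nabla\mathbb E\,\vr(\theta)^y$, so this force is annihilated by $\P$. Moreover,
\[
\mathbb E(\theta\nabla\Phi)^y=\theta^h\nabla\Phi+Fe_n,\qquad F=\mathbb E\big[\theta^y\big((\p_n\Phi)^y-\p_n\Phi\big)\big].
\]
The function $F$ is odd in $x_n$. Since $\p_n\Phi$ is a function of $x_n$ of bounded variation, $|\mathcal SF|\le C\ell$. With $C$ large enough, the matrix
\[
M^h=\overline M+\mathcal SF+Ch\,1_{\{t>s\}}\Id
\]
makes $U^h=(\nu^h,q^h,M^h)$ a relaxed solution that equals $U$ on $[0,s]$.

We have $\tr\overline M_t(\T)=\tr M_t(\T)+n\dot\ell^2\int\vr(\theta)\,dx$, and $\Phi$ is Lipschitz. Hence $E_{U^h}\le E_U+Ch$ for $t>s$. For small $h$, therefore, $U^h$ belongs to $X$ and has a gap after $s$. Also $U^h\to U$ in $X$ as $h\to0$.

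It thus suffices to approximate $U^h$ for a fixed $h$. We rename it $U$, and let constants depend on $h$. Fix $\gamma>0$ with $E_U\le\bE-\gamma$ a.e.\ on $(s,\infty)$.

\subsection{Reduction to finitely many phases}
For $t\ge s_1$, the measures $\nu$ and $q$ are convolutions in $x$ with a fixed, smooth, strictly positive kernel. Disintegrate the original measures with respect to the $a$-marginal $\mu$. This gives
\[
\nu=c(x,t,a)\,\mu(da),\quad q=j(x,t,a)\,\mu(da),\quad c\ge c_->0,\quad\int c\,dx=1,\quad\int c\,d\mu=1 .
\]
By the energy bound and Jensen's inequality, $c$ and $j$ are bounded in $L^2(\mu;H^r(\T))$ for every $r$, uniformly in $t\ge s_1$. Fix $r>n/2$ and write $\mathcal H=L^2(\mu;H^r(\T))$. Since $\p_tc=-\dv j$, the map $t\mapsto c(t)\in\mathcal H$ is Lipschitz.

Likewise, $M$ is bounded and Lipschitz in $x$, uniformly in $t\ge s_1$. So $t\mapsto P(t)\in L^{2n}$ is Lipschitz. The mean of $P$ is constant, because $\theta\p_n\Phi$ is odd in $x_n$.

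Let $\Pi$ be the conditional expectation in $L^2(\mu)$ for a partition of $K$ into intervals of length at most $\ve$. Then $|\Pi a-a|+|\Pi\vr-\vr|\le2\ve$, and $\Pi$ tends strongly to the identity on $\mathcal H$ as $\ve\to0$. Choose a smooth $\chi(t)\in[0,1]$ that vanishes for $t\le s_1$ and equals $1$ for $t\ge s'$. Write
\[
f_\ve(t)=\frac1\ve\int_t^{t+\ve}f\,dt',\qquad[f]=(1-\chi)f+\chi f_\ve .
\]
We leave $U$ unchanged up to time $s_1$. For $t>s_1$ we set $\tilde\nu=\tilde c\mu$ and $\tilde q=\tilde j\mu$, where
\begin{gather*}
\tilde c=(1-\chi)c+\chi\Pi c_\ve,\qquad\tilde j=(1-\chi)j+\chi\Pi j_\ve+r_1+r_2,\\
r_1=-\dot\chi\,\nabla\Delta^{-1}(\Pi c_\ve-c),\qquad
r_2=\frac{\chi}{\int\vr\,d\mu}\ \P\int(\vr-\Pi\vr)\,j_\ve\,d\mu .
\end{gather*}
Then $\tilde c\ge c_-$ and $\int\tilde c\,d\mu=1$. The corrector $r_1$ is well defined because $\int(\Pi c_\ve-c)\,dx=0$, and it gives $\p_t\tilde c+\dv\tilde j=0$. As $r_1$ is a gradient for each $a$, the choice of $r_2$ gives $\tilde P=[P]$. Furthermore $\tilde\theta=[\theta]+O(\ve)$ uniformly.

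The set $\{c(t):s_1\le t\le s'\}$ is compact in $\mathcal H$. Hence
\begin{equation}\label{rsmall}
\sup_{t>s_1}\|r_1+r_2\|_{\mathcal H}\to0\qquad\text{as }\ve\to0 .
\end{equation}

For the momentum equation, note that
\[
\p_t[P]+\P\big(\dv[M]+[\theta]\nabla\Phi\big)=\dot\chi\,(P_\ve-P)=:Y .
\]
The field $Y$ is divergence free, has zero mean, and is $O(\ve)$ in $L^{2n}$. Therefore
\[
M'=[M]-\nabla\Delta^{-1}Y-(\nabla\Delta^{-1}Y)^T-\mathcal S\big((\tilde\theta-[\theta])\p_n\Phi\big)
\]
makes \eqref{R2} hold. By Sobolev embedding, $M'=[M]+O(\ve)$ uniformly.

It remains to restore \eqref{R3}. The map $(c,j)\mapsto j\otimes j/c$ is convex with respect to the matrix order. We also have $\int\vr\,\Pi f\,d\mu=\int(\Pi\vr)f\,d\mu$ and $\int j\otimes j/c\,d\mu\le M/\vr_-\le C\,\Id$. Jensen's inequality, \eqref{rsmall} and $\tilde c\ge c_-$ thus give
\[
\int\vr\,\frac{\tilde j\otimes\tilde j}{\tilde c}\,d\mu\le[M]+o(1)\Id\le M'+o(1)\Id,
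\]
uniformly on $\T\times(s_1,\infty)$. Since $\bE$ is uniformly continuous, the energy of $(\tilde\nu,\tilde q,M')$ is at most $\bE-\gamma+o(1)$ there.

Put $\tilde M=M'+\alpha(t)\Id$ for $t>s_1$, with $\alpha$ chosen so that the energy equals $\bE$. For small $\ve$ we have $\alpha\ge\gamma/n$, and so \eqref{R3} holds strictly. All these operations preserve equivariance.

For $t\ge s'$ we have $r_1=0$. Hence $\tilde c$ and $\tilde j$ are constant in $a$ on each interval of the partition. They are continuous in $(x,t)$, as is $\tilde M$. So $(\tilde\nu,\tilde q,\tilde M)$ is $\ve$-regular after $s'$. Finally, $(\tilde\theta,\tilde P)\to(\theta,P)$ as $\ve\to0$. This proves Proposition \ref{prop-reg}.\hfill$\square$

\section{Oscillatory perturbations}\label{sec-osc}

Let $U\in X$ be $\ve$-regular after $s'$, and let $s'<S<T$. For $t\ge s'$ we describe $U$ by $z=(c,j,M)$, with $c=(c_i)$ and $j=(j_i)$. Put $a_i=\langle\mu_i,a\rangle$, $\vr_i=\vr(a_i)$ and $u_i=j_i/c_i$. For a probability vector $\alpha$, write $\vr_\alpha=\sum\alpha_i\vr_i$ and $a_\alpha=\sum\alpha_ia_i$. Then
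\[
\theta=a_c,\qquad m=\sum\vr_ij_i,\qquad R=M-\sum\vr_ic_i\,u_i\otimes u_i .
\]
Fix $L$ larger than every $|u_i-u_l|$ on $\T\times[s',T+1]$, and let
\[
\cU=\Big\{z:\ c_i>0,\ \sum c_i=1,\ R>0,\ |u_i-u_l|<L\ \text{ for all }i,l\Big\}.
\]
This set is open in the affine space $\{\sum c_i=1\}$. On it we use the concave function
\[
\cD(z)=\tr M-\frac{|m|^2}{\vr_c}+1-|c|^2=\tr R+\sum\vr_ic_i\Big|u_i-\frac m{\vr_c}\Big|^2+1-|c|^2 .
\]
Let $i_0$ be an index of a largest $c_i$. The middle sum can only increase if $m/\vr_c$ is replaced by $u_{i_0}$. So, with $C_L=\vr_+L^2+2$,
\begin{equation}\label{Dcomp}
\tr R+(1-c_{i_0})\le\cD(z)\le\tr R+C_L(1-c_{i_0}).
\end{equation}

\subsection{Localized waves}
A \emph{wave direction} is a vector of the form
\begin{equation}\label{dir}
\hat z=\sigma\Big(\alpha-\alpha',\ (\alpha_i\xi-\alpha'_i\zeta)_i,\ \vr_\alpha\,\xi\otimes\xi-\vr_{\alpha'}\,\zeta\otimes\zeta\Big),
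\end{equation}
where $\sigma>0$, $\xi,\zeta\in\R^n$, and $\alpha,\alpha'$ are probability vectors. It describes a vortex sheet between two mixtures; compare \cite{DLS10,GK}.

\begin{lemma}\label{lem-wave}
Let $\hat z$ be as in \eqref{dir}, let $\omega$ be a unit vector orthogonal to $\xi-\zeta$, and let $\chi\in C_c^\infty(\Omega\times(s',\infty))$ be supported in a coordinate box. There are smooth fields $\tilde z_\lambda=(\tilde c,\tilde j,\tilde M)$, supported in $\operatorname{supp}\chi$, with $\sum\tilde c_i=0$ and
\[
\tilde z_\lambda=\chi\cos\big(\lambda\omega\cdot(x-\xi t)\big)\,\hat z+O(\lambda^{-1})
\]
uniformly. Adding their equivariant extension to $z$ preserves \eqref{R1}, \eqref{R2} and the energy.
\end{lemma}
\begin{proof}
Let $\psi=-\sigma\lambda^{-2}\chi\cos(\lambda\omega\cdot(x-\xi t))$ and $D_\xi=\p_t+\xi\cdot\nabla$. Both $D_\xi$ and $D_\zeta$ annihilate the phase. Hence the gradients of $\psi$, $D_\xi\psi$ and $D_\zeta\psi$ are $O(\lambda^{-1})$. The field $V_\xi=\xi\Delta\psi-\nabla D_\xi\psi$ satisfies
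\[
\p_t\Delta\psi+\dv V_\xi=0,\qquad\p_tV_\xi+\dv(\xi\otimes\xi\,\Delta\psi)=\xi\,\Delta D_\xi\psi-\nabla\p_tD_\xi\psi ,
\]
and similarly for $V_\zeta$. Define
\begin{gather*}
\tilde c_i=(\alpha_i-\alpha_i')\Delta\psi,\qquad\tilde j_i=\alpha_iV_\xi-\alpha_i'V_\zeta,\\
W=\vr_\alpha\,\xi D_\xi\psi-\vr_{\alpha'}\,\zeta D_\zeta\psi+(a_\alpha-a_{\alpha'})\psi\,e_n,\\
\tilde M=(\vr_\alpha\,\xi\otimes\xi-\vr_{\alpha'}\,\zeta\otimes\zeta)\Delta\psi-\nabla W-\nabla W^T .
\end{gather*}
Then $\p_t\tilde c_i+\dv\tilde j_i=0$. Since $\dv(\nabla W+\nabla W^T)=\Delta W+\nabla\dv W$, the expression $\p_t\tilde m+\dv\tilde M+\tilde\theta e_n$ is the gradient of a compactly supported function. Finally, $\int_\Omega\tr\tilde M\,dx=0$ and $\int_\Omega x_n\Delta\psi\,dx=0$ at each time, so the energy is unchanged.
\end{proof}

\subsection{Geometric lemma}
Let $g(r)=r^2/(1+r)$. On $[0,\infty)$ this function is increasing and convex, and $g'<1$.

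\begin{lemma}\label{lem-geo}
There is $c_0\in(0,1)$, depending only on $n$, $N$ and $C_L$, such that each $z\in\cU$ has a wave direction $\hat z$ with $z+[-1,1]\hat z\subset\cU$ and
\[
\frac12\big(\cD(z+\tau\hat z)+\cD(z-\tau\hat z)\big)\le\cD(z)-c_0\tau^2g(\cD(z))\qquad\text{for }|\tau|\le1 .
\]
If $z$ ranges over a compact subset of $\cU$, these segments lie in a compact subset of $\cU$.
\end{lemma}
\begin{proof}
Suppose first that $\tr R\ge\cD(z)/2$. Let $e$ be a unit eigenvector for the largest eigenvalue $\lambda_{\max}$ of $R$. Take
\[
\alpha=\alpha'=c,\qquad\xi=\frac m{\vr_c}+\frac e2,\qquad\zeta=\frac m{\vr_c}-\frac e2,\qquad\sigma^2=\frac{\lambda_{\max}}{2\vr_c}.
\]
Along the segment, $c$ is constant and each $u_i$ is shifted by $\tau\sigma e$. The matrix $R$ becomes $R-\tau^2\sigma^2\vr_c\,e\otimes e\ge R/2$. Thus $\cD$ decreases by $\tau^2\lambda_{\max}/2\ge\tau^2\cD(z)/(4n)$.

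Otherwise $1-c_{i_0}\ge\cD(z)/(2C_L)$ by \eqref{Dcomp}. Let $c_l$ be the second largest component of $c$, so that $c_l\ge(1-c_{i_0})/N$. Let $\alpha$ and $\alpha'$ be the $i_0$-th and $l$-th coordinate vectors, and take $\xi=u_{i_0}$, $\zeta=u_l$ and $\sigma=c_l/2$. Along the segment, $R$ and all $u_i$ are constant, and each $c_i$ keeps at least half of its value. The function $\cD+|c|^2$ is concave. Hence the average of $\cD(z\pm\tau\hat z)$ is at most $\cD(z)-2\tau^2\sigma^2$, and $\sigma\ge\cD(z)/(4NC_L)$.

The last assertion follows from these formulas.
\end{proof}

\subsection{Decay of the defect, uniformly in time}
Let $\mathcal C$ be the set of elements of $X$ that are $\ve$-regular after $s'$ with the given partition, and take values in $\cU$ on $\T\times[s',T+1]$. For $z\in\mathcal C$ put
\[
\mathcal I(z)=\max_{t\in[S,T]}\int\cD(z(x,t))\,dx .
\]

\begin{proposition}\label{prop-osc}
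If $\mathcal N\subset X$ is an open neighborhood of $U$, then $\inf_{\mathcal C\cap\mathcal N}\mathcal I=0$.
\end{proposition}
\begin{proof}
Fix $z\in\mathcal C\cap\mathcal N$. We use the staggered grid of \cite{DLS10}. Divide $\Omega$ into cubes of side $\eta$, where $1/\eta$ is a large even integer. Call a cube even or odd according to the parity of its index in the $x_1$ direction. Cut the time axis at $\eta\Z$ over even cubes and at $\eta(\Z+\frac12)$ over odd cubes. Keep the resulting space-time boxes $B$ whose closures meet $\Omega\times[S,T]$. For small $\eta$ they lie in $\{s'<t<T+1\}$.

Let $z_B$ be the value of $z$ at the center of $B$, and let $\hat z_B$ be given by Lemma \ref{lem-geo}. Choose $\chi_B\in C_c^\infty(B)$ with $0\le\chi_B\le1$ and $\chi_B=1$ on the concentric box of half the size. Let $z_\lambda$ be obtained by adding to $z$ the corresponding waves of Lemma \ref{lem-wave}. By uniform continuity and Lemma \ref{lem-geo}, $z_\lambda$ takes values in $\cU$ once $\eta$ is small and then $\lambda$ is large. So $z_\lambda\in\mathcal C$. Since $z_\lambda\to z$ in $X$, also $z_\lambda\in\mathcal N$ for large $\lambda$.

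The waves oscillate in $x$. Hence, uniformly in $t\in[S,T]$,
\[
\int\cD(z_\lambda)\,dx\ \longrightarrow\ \int\frac1{2\pi}\int_0^{2\pi}\cD\Big(z+\sum_B\chi_B\cos\vartheta\ \hat z_B\Big)d\vartheta\,dx\qquad(\lambda\to\infty).
\]
Replace $z$ by $z_B$ in each box and apply Lemma \ref{lem-geo}. The limit is then at most
\[
\int\cD(z)\,dx-\frac{c_0}2\sum_Bg(\cD(z_B))\int\chi_B^2\,dx+o_\eta(1),
\]
where $o_\eta(1)\to0$ as $\eta\to0$, uniformly in $t$.

Each $t$ lies in the middle half of its time interval either over all even cubes or over all odd cubes. By convergence of Riemann sums, the last sum is at least $2^{-n-1}\int g(\cD(z))\,dx-o_\eta(1)$. Put $c_1=2^{-n-2}c_0$. Jensen's inequality and the monotonicity of $r\mapsto r-c_1g(r)$ give
\[
\inf_{\mathcal C\cap\mathcal N}\mathcal I\le\mathcal I(z)-c_1g(\mathcal I(z)).
\]
Let $\mathcal I(z)$ tend to the infimum. It follows that $g$ vanishes at the infimum, which is therefore zero.
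\end{proof}

\section{Proof of main results}\label{sec-proof}

\subsection{Main iteration}
\begin{proof}[Proof of Proposition \ref{prop-main}]
The set is open because $d_1+d_2$ is upper semicontinuous on $X\times[S,T]$.

To prove density, let $\mathcal N\subset X$ be open and let $U\in\mathcal N$. Choose $t_*<s<s'<S$ and $U^g\in X$ with a gap after $s$. For small $\tau>0$, the triple $(1-\tau)U+\tau U^g$ belongs to $\mathcal N$ and has a gap after $s$. By Proposition \ref{prop-reg}, $\mathcal N$ contains an element that is $\ve$-regular after $s'$, with $\ve^2<\delta/2$. We apply Section \ref{sec-osc} to this element.

Let $z\in\mathcal C$. The field $u=\sum j_i=\sum c_iu_i$ is divergence free, by \eqref{R1} and $\sum c_i=1$. Use \eqref{id2} with $\varphi=u$; by continuity it holds at every $t\in[S,T]$. Since $E_U=\bE$,
\[
d_1\le\frac12\int\Big(\tr R+\vr_+\sum c_i|u_i-u|^2\Big)dx\le\frac12\int\big(\tr R+\vr_+L^2(1-c_{i_0})\big)dx .
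\]
Also $\Var\nu\le\langle\nu,|a-a_{i_0}|^2\rangle\le\ve^2+4A^2(1-c_{i_0})$. By \eqref{Dcomp},
\[
\max_{[S,T]}(d_1+d_2)\le\ve^2+(C_L+4A^2)\,\mathcal I(z).
\]
Proposition \ref{prop-osc} now gives an element of $\mathcal N\cap\mathcal O(S,T,\delta)$.
\end{proof}

\subsection{Global solutions}
If $t_*=\infty$, put $X_*=X$. Otherwise let $T_k=t_*+2^{-k}$ and
\[
X_*=\bigcap_{k\ge1}\mathcal O\big(T_k,\ t_*+2^k,\ 2^{-k}\big).
\]
By Baire's theorem, $X_*$ is a dense $G_\delta$ subset of $X$. Its elements have $d_1=d_2=0$ on $(t_*,\infty)$, and $d_1(0)=d_2(0)=0$. By Proposition \ref{prop-thr} they also have $d_1=0$ on $[0,t_*)$. So, by Lemma \ref{lem-def}, each of them gives a weak solution $(\theta,u)=(\theta,v)$. Its energy equals $\bE(t)$ for $t\ne t_*$ and is at most $\bE(t_*)$ at $t_*$. We record two further facts.

\medskip\noindent{\bf $\bullet$ Uniqueness before $t_*$.}
Let $(\theta^1,P^1),(\theta^2,P^2)\in X$ and $t<t_*$. Let $\bar v$ be the minimizer for their midpoint at time $t$. The midpoint has $d_1(t)=0$, and $J_{\bar v}$ is affine and nonnegative on $X$. So $J_{\bar v}(t)=0$ for both elements, and \eqref{id1} gives $v^1(t)=v^2(t)=\bar v$. For the Boussinesq system, $d_2(t)=0$ for both elements and for their midpoint. Strict convexity of the $L^2$ norm then gives $\theta^1(t)=\theta^2(t)$.

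\medskip\noindent{\bf $\bullet$ Non-uniqueness after $t_*$.}
Let $T>t_*$, and suppose that the elements of $X_*$ have only finitely many restrictions to $[0,T]$. By density the same is true of $X$, and by convexity there is only one restriction. Then every element of $X$ has $d_1=0$ a.e.\ on $[0,T]$. But some $U\in X$ has a gap after a time $s<T$, and \eqref{id2} gives $d_1\ge\bE-E_U>0$ a.e.\ on $(s,T)$. This is a contradiction.

\begin{proof}[Proof of Theorem \ref{thm-B} and Corollary \ref{cor}]
Take $\bE$ constant. By Proposition \ref{prop-thr}, the elements of $X_*$ have $d_1=d_2=0$ at $t=0$ and at every $t\ne t_*$. Lemma \ref{lem-def} gives renormalization, strong continuity and equimeasurability. Weak continuity holds at all times, since $u=P$. Every admissible renormalized solution belongs to $X$, so the two facts above complete the proof of the theorem.

The first assertion of the corollary follows from equimeasurability. By Lemma \ref{lem-ws}, all elements of $X_*$ coincide with the classical solution on $[0,T)$, which forces $t_*\ge T$.
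\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-E}]
For (i), take $\bE$ constant and any element of $X_*$. Since $\nu_t$ has $a$-marginal $\mu$, Jensen's inequality gives $\int\beta(\theta(t))\,dx\le\int\beta\,d\mu$ for convex $\beta$. The other assertions follow from Lemma \ref{lem-def} and the uniqueness of the velocity before $t_*$.

For (ii), the relaxed solution of Theorem \ref{thm-start}(i) with data $(\delta_{\theta_0},u_0)$ has a gap after every $s>0$. Hence $t_*=0$, and the infinitely many elements of $X_*$ have $d_1=d_2=0$ at all times. Lemma \ref{lem-def} concludes the proof.
\end{proof}

\section{Appendix}
We include the standard relative energy argument, in the form used above.

\begin{lemma}[Weak-strong uniqueness]\label{lem-ws}
Let $(\Theta,V,Q)\in C^1(\overline\Omega\times[0,T])$ be the density, velocity and pressure of a solution of \eqref{B} or \eqref{E}. Let $(\theta,u)$ be an admissible weak solution with the same data, such that $\vr(\theta)\ge\vr_->0$ and $\|\theta(t)\|_{L^2}\le\|\theta_0\|_{L^2}$ for a.e.\ $t$. Then $(\theta,u)=(\Theta,V)$ on $[0,T]$.
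\end{lemma}
\begin{proof}
Put $G=\p_tV+V\cdot\nabla V$, so that $\vr(\Theta)G+\Theta e_n=-\nabla Q$. Test the momentum equation with $V$, the equation for $\vr(\theta)$ with $|V|^2/2$, and the equation for $\theta$ with $x_n$. Together with admissibility this gives, for a.e.\ $t$,
\begin{align*}
\frac12\int\vr(\theta)|u-V|^2(t)\,dx\le&-\int_0^t\!\!\int\vr(\theta)(u-V)\otimes(u-V):\nabla V\\
&-\int_0^t\!\!\int\big((\vr(\theta)-\vr(\Theta))G+(\theta-\Theta)e_n\big)\cdot(u-V).
\end{align*}
Testing the equation for $\theta$ with $\Theta$ and using the $L^2$ bound gives
\[
\frac12\int|\theta-\Theta|^2(t)\,dx\le-\int_0^t\!\!\int(\theta-\Theta)(u-V)\cdot\nabla\Theta .
\]
Add the two inequalities and apply Gronwall's lemma.
\end{proof}

\end{document}
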